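\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\newcommand{\ddc}{dd^c}
\newcommand{\e}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ka}{K\"ahler}
\newcommand{\MA}{Monge-Amp\`ere}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\PSH}{PSH}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\tr}{tr}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Sharp asymptotics for the \ka-Ricci flow]{Sharp asymptotics for the \ka-Ricci flow with log canonical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the \ka-Ricci flow on a projective log canonical pair from any current with zero Lelong numbers, and prove that it is unique. If the initial potential is bounded, the potential at time $t$ equals $-t\Psi$ up to a bounded function, where $\Psi$ is an explicit sum of double logarithms of distances to log canonical centers. We obtain the same description of the \ka-Einstein potential of every semi-log canonical model. When there is no boundary divisor, we also show that the flow instantly moves the log canonical locus to infinite distance.
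\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The minimal model program simplifies a projective variety by contractions and flips, and it is expected to work for all varieties with log canonical (lc) singularities. The same singularities appear at the boundary of the moduli space of canonically polarized manifolds. Song-Tian \cite{ST} proposed to carry out the program by the \ka-Ricci flow
\begin{equation}\label{krf}
\partial_t\omega(t)=-Ric(\omega(t)),
\end{equation}
and constructed the flow on varieties with klt singularities. More general initial data and varieties were treated in \cite{BoG,GZ2,DL,GLZ}. In the klt case the potentials are bounded at positive times.

At an lc singularity which is not klt, the volume form has infinite mass and the potentials must tend to $-\infty$. Chau-Ge-Li-Shen \cite{CGLS} constructed a maximal solution of \eqref{krf} on $\mathbb Q$-factorial projective lc varieties. Their initial potential is locally bounded outside the non-klt locus $X_{lc}$ and is bounded below by every small multiple of a logarithmic pole. The solution keeps this lower bound, and on a resolution it has at least a $\log\log$ pole along each divisor of discrepancy $-1$. Dang \cite{Da} developed a pluripotential approach which applies to semi-log canonical varieties. On smooth manifolds, the formation of cusps from singular initial currents is studied by Di Nezza-Guedj-Lu \cite{DGL1,DGL2}. These works do not determine the singularity of the potential along $X_{lc}$.

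The same question arises for the \ka-Einstein potential $\psi$ of a semi-log canonical model, constructed by Berman-Guenancia \cite{BG}. Song \cite{So} showed that $\psi$ is locally bounded outside $X_{lc}$. Di Nezza-Guedj-Guenancia \cite{DGG} proved
\begin{equation}\label{dgg}
\psi\ge-(n+\nu+\e)\log(-\log|s|)-C_\e,
\end{equation}
where $s$ vanishes on $X_{lc}$ and $\nu-1$ is the dimension of the dual complex. See \cite{DFS} for isolated singularities and \cite{GW} for double crossings. Recently Tang \cite{Ta} replaced the $\e$-term by iterated logarithms. Tang also obtained $\log\log$ upper bounds, in general with a different coefficient, assuming a log resolution whose exceptional divisors all have discrepancy $-1$.

In this work we determine both potentials up to a bounded error, for arbitrary lc singularities. Let $(X,\Delta)$ be a projective lc pair of dimension $n$, with $\Delta$ an effective $\mathbb Q$-divisor and $X_{lc}\ne\varnothing$. Put $X^\circ=X_{reg}\setminus\operatorname{Supp}\Delta$. Fix an embedding $X\subset\PP^N$, with Fubini-Study form $\omega$ and chordal distance $d\le1$. For an lc center $W$, let $\nu(W)$ be the largest number of divisors of discrepancy $-1$ on a log resolution which meet along a stratum mapping onto $W$. Define
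\begin{equation}\label{Psi}
\begin{gathered}
w(W)=\codim_XW+\nu(W),\qquad Z_k=\bigcup_{w(W)\ge k}W,\\
\Psi=\sum_{k=1}^{m}\log\big(1-\log d(\cdot,Z_k)\big),
\end{gathered}
\end{equation}
where $m=\max_Ww(W)\le2n$.

Let $\chi$ be the curvature form of a smooth metric on $K_X+\Delta$, and $\mu$ the associated adapted measure. Let $\theta_0$ be a smooth form with local potentials and put $\theta_t=\theta_0+t\chi$. We assume that $[\theta_t]$ is \ka\ for small $t>0$, which is automatic if $[\theta_0]$ is \ka. Put $T_0=\sup\{t:[\theta_t]\text{ is \ka}\}$. For $\omega(t)=\theta_t+\ddc\vp_t$, the flow \eqref{krf} on $X^\circ$ becomes
\begin{equation}\label{ma}
(\theta_t+\ddc\vp_t)^n=e^{\dot\vp_t}\mu .
\end{equation}

\begin{theorem}\label{main1}
Let $\vp_0\in\PSH(X,\theta_0)$ have zero Lelong numbers on a resolution.
\begin{enumerate}
\item Equation \eqref{ma} has exactly one tame solution on $(0,T_0)$ starting from $\vp_0$. It dominates every other solution, and each $\vp_t$ is locally bounded on $X\setminus X_{lc}$.
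\item Let $a\ge0$. If $\vp_0+a\Psi$ is bounded above near $X_{lc}$, then $\vp_t+(a+t)\Psi$ is bounded above on $X$. The same holds with ``below'' in place of ``above''.
\item If $\vp_0=-a\Psi+O(1)$ near $X_{lc}$, then
$$\vp_t=-(a+t)\Psi+O(1),\qquad C^{-1}e^{-\Psi}\mu\le\omega(t)^n\le Ce^{-\Psi}\mu .$$
\end{enumerate}
All bounds are locally uniform in $t\in(0,T_0)$.
\end{theorem}

\begin{remark}
Solutions are smooth on $X^\circ$, and tameness is the zero Lelong number condition of \cite{CGLS}, required locally uniformly in time; see Definition \ref{defsol}. We do not assume $X$ to be $\mathbb Q$-factorial, and $\vp_0$ may be unbounded on every open set. Taking $a=0$, we always have $\vp_t\le-t\Psi+C$, and this is sharp when $\vp_0$ is bounded near $X_{lc}$. Some condition on $\vp_0$ is needed in (3): by (2), if $\vp_0/\Psi\to-\infty$ at $X_{lc}$, then so does $\vp_t/\Psi$.
\end{remark}

The next theorem concerns the canonically polarized case. It applies to a semi-log canonical model by passing to the components of the normalization, with the conductor as boundary.

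\begin{theorem}\label{main2}
Suppose $K_X+\Delta$ is ample and $\chi$ is \ka. Then the \ka-Einstein potential, which solves $(\chi+\ddc\psi)^n=e^\psi\mu$, satisfies
$$\psi=-\Psi+O(1)\quad\text{on }X.$$
In the situation of Theorem \ref{main1} (3), for $t\ge2$,
$$\sup_{X^\circ}\big|\vp_t-(a+t)\psi-n(t\log t-t)\big|\le C\log t.$$
\end{theorem}

\begin{remark}
Near an isolated point $x$ of $X_{lc}$ this says
$$\psi=-(n+\nu(x))\log(-\log d(\cdot,x))+O(1).$$
In general it gives \eqref{dgg} with $\e=0$, and it gives the upper bound of \cite[Theorem B]{Ta} with no condition on the resolution. It agrees with the classical formulas for normal crossing pairs ($w=2\codim$), cusps of ball quotients ($w=n+1$) and Hilbert modular cusps ($w=2n$).
\end{remark}

Fu-Song \cite{FS} recently proved that twisted \ka-Einstein metrics on lc pairs dominate a multiple of $\omega$ on compact subsets of $X\setminus X_{lc}$, and that $X_{lc}$ lies at infinite distance. The exact asymptotics give global and quantitative statements of this kind along the flow.

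\begin{theorem}\label{main3}
Suppose $\Delta=0$ in Theorem \ref{main1} (3). Then on $X_{reg}$, locally uniformly in $t\in(0,T_0)$,
$$\omega(t)\ge c\,\omega,\qquad|\nabla\vp_t|_{\omega(t)}\le C,\qquad d_{\omega(t)}(x,x')\ge c|\Psi(x)-\Psi(x')|-C.$$
In particular $X_{lc}$ is at infinite distance for every $t>0$, and $\omega(t)$ is complete if $X_{sing}=X_{lc}$.
\end{theorem}

We now outline the proofs. On a resolution, a neighborhood of the lc divisors is covered by long products of annuli. We compute the volume and the capacity of each of these, and their ratio accounts for $e^\Psi$. The lower bound comes from Ko\l odziej's method \cite{Ko}, applied at a single scale. The upper bound is first obtained near lc divisors, and must then be transported across the other exceptional divisors, which is the difficulty pointed out in \cite{Ta}. We do this by an inequality of Izumi type \cite{Iz} at finite scales, iterated along a chain of strata provided by Koll\'ar's work \cite{K1}. The flow is then compared with self-similar solutions.

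Section 2 contains preliminaries, and section 3 the elliptic estimates. Theorems \ref{main1}, \ref{main2} and \ref{main3} are proved in sections 4, 5 and 6.

\section{Preliminaries}

We write $\ddc=\sqrt{-1}\partial\bar\partial$. Positive constants $c,C$ may change from line to line, and $A\asymp B$ means $cB\le A\le CB$.

\subsection{Log canonical centers}

Take a dlt model $X'\to X$, and a projective log resolution $Y\to X'$ which is an isomorphism over the simple normal crossing locus \cite{Sz,K2}. The composition $\pi:Y\to X$ is an isomorphism over $X^\circ$. Write
$$K_Y+\sum d_iD_i=\pi^*(K_X+\Delta),\qquad d_i\le1,\qquad\mu=\prod|s_i|^{-2d_i}dV,$$
where $s_i$ defines $D_i$, $|s_i|\le1$, and $dV$ is a smooth volume form on $Y$. Put $\mu_+=\prod_{d_i>0}|s_i|^{-2d_i}dV$. Fix a \ka\ form $\omega_Y$ and a chordal distance $d$ on $Y$. We usually omit $\pi^*$.

A \emph{stratum} is an irreducible component of an intersection of divisors $D_i$ with $d_i=1$. For a stratum $S$ put
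$$w(S)=\codim_YS+\codim_X\pi(S),$$
and put $w(Y)=0$. Then $Z_k$ is the union of the $\pi(S)$ with $w(S)\ge k$, and $Z_1=X_{lc}$. The number $\nu(W)$ does not depend on the resolution, since $n-\nu(W)$ is the dimension of the source of $W$ \cite{K1}.

The strata correspond bijectively and birationally to the lc centers of $X'$, which are normal. So Theorem 10 and Corollary 11 (3) of \cite{K1} give the following.
\begin{enumerate}
\item[(a)] Let $s$ be a scheme point of $X$, and let $S'$ be minimal among the strata whose image contains $s$. Then every stratum whose image contains $s$ contains a stratum birational to $S'$.
\item[(b)] Let $S\to\widetilde W\to X$ be the Stein factorization for a stratum $S$, and let $W$ be an lc center. Then every irreducible component of the preimage of $W$ in $\widetilde W$ is the image of a stratum contained in $S$.
\end{enumerate}

\begin{lemma}\label{link}
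Let $S$ be $Y$ or a stratum, let $x\in Z_k$, and let $E$ be a connected component of $S\cap\pi^{-1}(x)$. Then $E$ meets a stratum $S'\subset S$ with $w(S')\ge k$.
\end{lemma}

\begin{proof}
Choose a stratum $S''$ with $x\in W:=\pi(S'')$ and $w(S'')\ge k$. If $S=Y$, the fiber is connected and we take $S'=S''$. Otherwise $E$ is the fiber over a point of $\widetilde W$, which lies in some component $V$ of the preimage of $W$. By (b) we can choose a minimal stratum $S'\subset S$ mapping onto $V$. It meets $E$, and $\pi(S')\subset W$. As $\widetilde W\to X$ is finite, $S'$ is minimal among the strata whose image contains the generic point of $\pi(S')$. By (a), $\dim S'\le\dim S''$. Hence $w(S')\ge w(S'')$.
\end{proof}

\subsection{PSH functions}

For a nonempty proper algebraic set $Z\subset X$, choose sections $f_l$ of some $\mathcal O(k)$ generating its ideal, and put $y_Z=C-\log\sum|f_l|^2\ge1$. Then $-y_Z$ is $C\omega$-psh, and $y_Z\asymp1-\log d(\cdot,Z)$ by the \L ojasiewicz inequality. Write $y_k=y_{Z_k}$, so that $y_{k+1}\le Cy_k$. Changing $\Psi$ by a bounded function, we take from now on
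$$\Psi=\sum_{k=1}^m\log y_k.$$
For a function $f$ of one variable and $y=y_k$,
\begin{equation}\label{ddc}
\ddc f(\log y)=-f'\,\frac{\ddc(-y)}{y}+(f''-f')\frac{dy\wedge d^cy}{y^2}.
\end{equation}
Adding a large constant to each $y_k$ again changes $\Psi$ by a bounded function. By \eqref{ddc}, we may thus assume that $-\Psi$ is $\delta\omega$-psh for any given $\delta>0$.

We also fix a function $\xi\le-1$, smooth on $X^\circ$, with
$$\omega+\ddc\xi\ge c\,\omega_Y,\qquad-\xi\asymp y_{X\setminus X^\circ}.$$
To obtain it, take $G$ ample on $Y$. For large $k$, a basis $(\sigma_l)$ of sections of $\pi^*\mathcal O(k)\otimes G^{-1}$ has no common zero over $X^\circ$. Put $\xi=\frac1{2k}\log\sum|\sigma_l|^2-\delta y_{X\setminus X^\circ}-C$ with $\delta$ small.

\begin{definition}\label{defsol}
A \emph{solution} of \eqref{ma} starting from $\vp_0$ is a family $\vp_t\in\PSH(X,\theta_t)$ which is smooth on $X^\circ\times(0,T_0)$, satisfies $\omega(t)>0$ and \eqref{ma} there, and tends to $\vp_0$ in $L^1$ as $t\to0$. It is \emph{tame} if for every $\e>0$ and every compact interval $I\subset(0,T_0)$ there is $C$ with $\vp_t\ge\e\xi-C$ for $t\in I$.
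\end{definition}

The capacity $\Capa(K)$ is the supremum of $\int_K(\omega+\ddc u)^n$ over $\omega$-psh functions with $0\le u\le1$. We use the basic properties of capacities and extremal functions, and the comparison principle \cite{BT,GZ1,BEGZ}. We also use the following theorem of \cite{EGZ}. If $0\le f\in L^p(dV)$ with $p>1$, $f\not\equiv0$ and $\delta>0$, then the equations $(\delta\omega+\ddc u)^n=cf\,dV$ (for the right $c$) and $(\delta\omega+\ddc u)^n=e^uf\,dV$ have bounded $\delta\omega$-psh solutions.

\subsection{Adapted charts}

Consider a chain of strata $Y=S_0\supset S_1\supset\dots\supset S_\nu$, and put $c_i=\codim\pi(S_i)$. Choose homogeneous polynomials $F_1,\dots,F_n,F_0$ in turn, so that each cuts down the dimension of the common zero set in $X$, and $F_l$ vanishes on $\pi(S_i)$ whenever $l\le c_i$. This is possible because a component of codimension $l-1$ cannot lie in such a $\pi(S_i)$. After taking powers they have the same degree and define a finite map $X\to\PP^n$. Its composition $g:Y\to\PP^n$ with $\pi$ satisfies
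$$g(S_i)=L_i:=\{\zeta_1=\dots=\zeta_{c_i}=0\}.$$
We fix such a $g$ for each chain.

Choose finitely many coordinate polydiscs $\{|z_i|\le1\}$ in $Y$ such that the smaller polydiscs $\{|z_i|<e^{-5}\}$ cover $Y$. We require that each $D_i$ meeting a polydisc is a coordinate hyperplane in it, those with $d_i=1$ being $z_1=0,\dots,z_\nu=0$. Different orderings of $z_1,\dots,z_\nu$ count as different charts. In a chart, let $S_i$ be the stratum containing $\{z_1=\dots=z_i=0\}$, and let $c_i,g,L_i$ be as above. Taking the charts small, we may assume that $g$ maps the polydisc into a standard affine chart $\mathbb C^n$ in which the $L_i$ are the above coordinate subspaces.

Put $b_i=c_i-c_{i-1}$, so that $w(S_i)-w(S_{i-1})=1+b_i$. For $\tau_1\ge\dots\ge\tau_\nu\ge1$, with $\tau_i=1$ for $i>\nu$, define
\begin{gather*}
P_\tau=\{|z_i|\le e^{-\tau_i}\text{ for all }i\},\qquad B_\tau=P_\tau\cap\{|z_i|\ge e^{-2\tau_i}\text{ for }i\le\nu\},\\
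|\tau|=\prod_{i\le\nu}\tau_i,\qquad\tau^b=\prod_{i\le\nu}\tau_i^{b_i}.
\end{gather*}
For $1\le k\le w(S_\nu)$, let $i(k)$ be the least $i$ with $w(S_i)\ge k$. Since $\pi(S_{i(k)})\subset Z_k$,
\begin{equation}\label{tau}
|\tau|\tau^b=\prod_{k\le w(S_\nu)}\tau_{i(k)},\qquad y_k\ge c\,\tau_{i(k)}\ \text{ on }P_\tau .
\end{equation}

\section{A degenerate elliptic \MA\ equation}

\subsection{Volume and capacity of thin polydiscs}

The first lemma is an integrability estimate which is uniform on long annuli. Estimates of this kind were used by Li \cite{Li} for Calabi-Yau degenerations.

\begin{lemma}\label{Lp}
If $u\le0$ is psh on the unit polydisc of a chart and $z^0\in P_\tau$, then
$$\int_{B_\tau}|u|^{2n}\,d\mu_+\le C|\tau|\,|u(z^0)|^{2n}.$$
\end{lemma}

\begin{proof}
Consider first one variable, with $|z^0|\le e^{-\tau}$, $\tau\ge1$, and let $\rho\le e^{-1}$. Use the normalized measure on the circle $|z|=\rho$. The Green function $\mathsf G(z,\zeta)=\log|(1-\bar\zeta z)/(z-\zeta)|$ satisfies
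\begin{gather*}
\|\mathsf G(\cdot,\zeta)\|_{L^{2n}(|z|=\rho)}\le C\min(-\log|\zeta|,-\log\rho),\\
\mathsf G(z^0,\zeta)\ge c\min(-\log|\zeta|,\tau).
\end{gather*}
By the Riesz representation, with Harnack's inequality for the harmonic part,
$$\|u\|_{L^{2n}(|z|=\rho)}\le C(1-\tau^{-1}\log\rho)\,|u(z^0)|.$$
Apply this in each variable in turn. The $L^{2n}$ norm of $u$ on a torus in $B_\tau$ with radii $\rho_i$ is then at most $C\prod_{i>\nu}(1-\log\rho_i)\,|u(z^0)|$. Now integrate over the radii. A variable with $i\le\nu$ contributes $C\tau_i$. The others contribute a constant, since the corresponding coefficients of $\sum d_iD_i$ are less than $1$.
\end{proof}

\begin{lemma}\label{cap}
We have $\Capa(P_\tau)\le C\tau^{-b}$, and for every Borel set $K\subset B_\tau$,
$$\mu_+(K)\le C|\tau|\min\big(1,(\tau^b\Capa K)^2\big).$$
\end{lemma}

\begin{proof}
We may assume $K$ compact. Pulling back bounded quasi-psh functions by $g$, and pushing them forward by summing over fibers, shows that $\Capa(K)\asymp\Capa_{\PP^n}(g(K))$ for all compact $K\subset Y$. Let $\Omega\subset\mathbb C^n$ be a fixed large polydisc. On a fixed compact subset of $\Omega$, the capacity of $\PP^n$ is comparable to the Bedford-Taylor capacity relative to $\Omega$. So a polydisc with radii $\rho_l$ in that subset has capacity $\asymp\prod(1+\log^+\rho_l^{-1})^{-1}$.

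Put $r_i=e^{-\tau_i}$. On $P_\tau$ we have $d(\cdot,S_i)\le Cr_i$, hence $|\zeta_l\circ g|\le Cr_i$ for $c_{i-1}<l\le c_i$. This proves the first assertion.

Let $h$ be the regularized relative extremal function of $g(K)$ in $\Omega$, and put $\kappa=-\sup_{P_\tau}h\circ g$. Since $h\circ g=-1$ almost everywhere on $K$, Lemma \ref{Lp} gives $\mu_+(K)\le C|\tau|\kappa^{2n}$. As $\kappa\le1$, it remains to prove
\begin{equation}\label{kappa}
\Capa(K)\ge c\,\kappa^n\tau^{-b}.
\end{equation}
Put $r_{\nu+1}=e^{-1}$ and $h_0=h$. For $i=1,\dots,\nu+1$, define a negative psh function on a large polydisc in $L_{i-1}$ by
$$h_i(\zeta)=\sup\{h_{i-1}(\zeta+\zeta'):\zeta'\in L_{i-1},\ |\zeta'|_\infty\le r_i\}.$$
We claim that $h_i\circ g\le-c\kappa$ on $P_\tau\cap S_i$, where $S_{\nu+1}$ means the origin. This holds for $i=0$.

Let $i\ge1$ and $p\in P_\tau\cap S_i$. If $L_{i-1}$ is a point there is nothing to prove. Otherwise, since $r_l\ge r_i$ for $l\ge i$, the set $P_\tau\cap S_{i-1}$ contains a polydisc of radius $r_i/2$ within distance $Cr_i$ of $p$. The map $g:S_{i-1}\to L_{i-1}$ is surjective, so a maximal minor of its Jacobian is not identically zero, and hence has bounded vanishing order. By the quantitative inverse function theorem, the image of this polydisc contains a polydisc of $L_{i-1}$ of radius $r_i^{N'}$, with $N'$ fixed. On the latter $h_{i-1}\le-c\kappa$ by induction. The three circles theorem gives $h_{i-1}\le-c'\kappa$ on the concentric polydisc of radius $Cr_i$. This proves the claim.

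For $i=\nu+1$, the claim shows that $h\le-c\kappa$ on a polydisc $Q$ centered at $g(0)$ having $b_i$ radii equal to $r_i$ for each $i\le\nu$, and the remaining radii equal to $e^{-1}$. So $h$ lies below $c\kappa$ times the extremal function of $Q$. Comparing total \MA\ masses gives \eqref{kappa}.
\end{proof}

\subsection{Lower bound}

\begin{theorem}\label{lower}
Let $u$ be a bounded $\delta\omega$-psh function with $(\delta\omega+\ddc u)^n\le Ae^u\mu_+$. Then $u\ge-\Psi-C$, where $C$ depends only on $\delta$ and $A$.
\end{theorem}

\begin{proof}
Put $-M=\inf(u+\Psi)$, and choose $x\notin X_{lc}$ with $u(x)+\Psi(x)<-M+1$. Let $f(s)=\frac12(\sqrt{1+s^2}-1)$ and
$$\psi_x=-\Psi-\sum_kf\Big(\log\frac{y_k}{y_k(x)}\Big).$$
Since $|f'|\le\frac12$ and $0\le f''\le\frac12$, by \eqref{ddc} we may assume that $\psi_x$ is $\frac\delta2\omega$-psh for every $x$. For $s\in[1,2]$, the set $U_s=\{u<\psi_x-M+s\}$ is open and contains $x$. As $u\ge-\Psi-M$, on $U_2$ we have
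\begin{equation}\label{U}
y_k\asymp y_k(x)\ \text{ for all }k,\qquad e^u\le e^{2-M}e^{-\Psi}.
\end{equation}

Up to a null set, $Y$ is covered by the $B_\tau$ with each $\tau_i$ a power of $2$. Fix a chart $\alpha$. If $B_\tau$ meets $U_2$, then $\tau_i\le\Lambda_i:=Cy_{w(S_i)}(x)$ by \eqref{tau} and \eqref{U}. Since $y_{k+1}\le Cy_k$, we also have $e^{\Psi(x)}\ge c|\Lambda|\Lambda^b$. Put $m_\alpha=\Lambda^{-b}$. Summing Lemma \ref{cap} over the dyadic $\tau$ and over the charts, we get for $K\subset U_2$
$$\int_Ke^{-\Psi}d\mu_+\le C\sum_\alpha\min\Big(m_\alpha,\frac{(\Capa K)^2}{m_\alpha}\Big)=C\Capa(K)\,\Phi(\Capa K),$$
where $\Phi(r)=\sum_\alpha\min(m_\alpha/r,r/m_\alpha)$. Note that $\sum_{l\in\mathbb Z}\Phi(2^l)^{1/n}\le C$, whatever the values of the $m_\alpha$.

Let $1\le s<s'\le2$ and $\sigma=\frac12\min(\delta,1)(s'-s)$. Let $v$ be $\omega$-psh with $0\le v\le1$. The set $\{u<\psi_x-M+s+\sigma v\}$ lies between $U_s$ and $U_{s'}$. The comparison principle on this set, followed by the supremum over $v$, gives
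$$\sigma^n\Capa(U_s)\le\int_{U_{s'}}(\delta\omega+\ddc u)^n\le Ce^{-M}\Capa(U_{s'})\,\Phi(\Capa U_{s'}).$$
So the interval of those $s\in[1,2]$ with $2^l\le\Capa(U_s)<2^{l+1}$ has length at most $C(e^{-M}\Phi(2^l))^{1/n}$. These intervals cover $[1,2]$. Hence $1\le Ce^{-M/n}$, and $M\le C$.
\end{proof}

\subsection{An inequality of Izumi type}

Put $\omega_\lambda=\pi^*\omega+\lambda^{-1}\omega_Y$. In the next lemma, balls and neighborhoods are taken in $S$. Its first step is a version of Demailly's approximation by holomorphic sections \cite{De1}.

\begin{lemma}\label{izumi}
Let $S$ be $Y$ or a stratum. For each $A\ge1$ there is $C$ with the following property. Let $\lambda\ge C$, $r=e^{-\lambda}$ and $u\in\PSH(S,A\omega_\lambda)$, and let $E$ be a connected component of a fiber of $\pi|_S$. Suppose that $u\le A$ on the $\sqrt r$-neighborhood of $E$, and $u\ge-A$ at some point of the $r$-neighborhood of $E$. Then for each $p\in E$ there is $u'\in\PSH(S,C\omega_\lambda)$ with
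$$u'(p)\ge-C,\qquad u'\le\sup_{B(\cdot,r)}u\ \text{ on }S.$$
\end{lemma}

\begin{proof}
We may assume $\dim S>0$. Fix a very ample line bundle $G$ on $S$, with a metric of sufficiently large curvature, such that $\pi_*G$ is globally generated. Put $k=\lceil\lambda\rceil$ and $G_k=G\otimes\pi^*\mathcal O(k)$.

\emph{Step 1.} Suppose $d(q,E)<r$ and $\sup_{B(q,4r)}u\ge-A_1$. We show that there is $\sigma\in H^0(S,G_k)$ such that $u'=(\e\lambda)^{-1}\log|\sigma|^2$ satisfies
\begin{equation}\label{peak}
u'(q)\ge-C,\qquad u'\le\sup_{B(\cdot,r)}u,\qquad u'\in\PSH(S,C\omega_\lambda),
\end{equation}
with $\e,C$ depending only on $A$ and $A_1$.

Take coordinates centered at $q$, with $B(q,4r)\subset\{|z|<C_0r\}$. The function $\tilde u=u+CA|z|^2$ is psh, and is at most $A+1$ on $\{|z|\le r^{2/3}\}$. Its supremum $\mathsf m(\rho)$ on $\{|z|\le\rho\}$ is convex in $\log\rho$, and $\mathsf m(C_0r)\ge-A_1$. Hence $\mathsf m(eC_0r)-\mathsf m(C_0r)\le C/\lambda$. So $\lambda(\tilde u(C_0rz)-\mathsf m(C_0r))$ lies in a compact family of psh functions on $\{|z|<e\}$. Uniform exponential integrability for such families gives $\e\in(0,1/A]$ with
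$$\int_{B(q,r)}e^{-\e\lambda u}\le r^{-C}.$$

Take a holomorphic frame of $G_k$ on $B(q,r)$ with norm $1$ at $q$ and at most $2$ on the ball, and cut it off at scale $r$. Correct it to a holomorphic section by H\"ormander's theorem \cite{De2}, with weight $\e\lambda u+\psi_q$. Here $\psi_q=n\log d(\cdot,q)^2+O(1)$ and $\ddc\psi_q\ge-C\omega_Y$, uniformly in $q$. The curvature condition holds because $\e A\le1$. We obtain $\sigma$ with $|\sigma(q)|=1$ and $\int_S|\sigma|^2e^{-\e\lambda u}\le r^{-C}$. The mean value inequality on balls of radius $r$ gives
$$|\sigma|^2\le r^{-C}\exp\Big(\e\lambda\sup_{B(\cdot,r)}u\Big).$$
Multiplying $\sigma$ by a power of $r$ gives \eqref{peak}.

\emph{Step 2.} Put $V=H^0(S,G)$. For $p,q\in S$ with $\pi(p)=\pi(q)$, let $\kappa(p,q,r)$ be the largest $\kappa\in[0,1]$ such that
\begin{equation}\label{fiber}
\kappa|\sigma(q)|\le\sup\{|\sigma(p')|:p'\in B(p,r),\ \pi(p')=\pi(p)\}
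\end{equation}
for all $\sigma\in V$. Since $\pi_*G$ is globally generated, on a given fiber the norm of any section of $G_k$ equals the norm of an element of $V$. So \eqref{fiber} also holds for sections of $G_k$.

Let $\Gamma$ be the set of pairs $(p,q)$ with $\kappa(p,q,r)>0$ for all $r>0$. It contains every pair lying in one irreducible component of a fiber, because the supremum over a nonempty open subset of that component is a norm on the restriction of $V$. Put
$$\beta(r)=\inf_{(p,q)\in\Gamma}\sup\{\kappa(p',q',r):(p',q')\in\Gamma,\ d(p,p')<r,\ d(q,q')<r\}.$$
A finite $r$-net of $\Gamma$ shows that $\beta(r)>0$. Changing the metric of $G$ changes $\kappa$ by bounded factors, so here we may use a Fubini-Study metric. Then $\kappa$, $\Gamma$ and $\beta$ are semialgebraic by the Tarski-Seidenberg theorem. Hence $\beta(r)>r^{N'}$ for some $N'$ and all small $r$ \cite[Chapter 2]{BCR}.

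\emph{Step 3.} Let $p,q$ lie in one irreducible component of $E$, and suppose $\sup_{B(q,3r)}u\ge-A_1$. Choose $(p',q')\in\Gamma$ within $r$ of $(p,q)$ with $\kappa(p',q',r)>r^{N'}$. Apply Step 1 at $q'$. By \eqref{fiber} there is $p''\in B(p',r)$ with $u'(p'')\ge-C-2N'/\e$. By \eqref{peak}, $\sup_{B(p,3r)}u\ge-A_2$, where $A_2$ depends only on $A$ and $A_1$.

The number of irreducible components of a fiber is bounded, and $E$ is connected. So a bounded number of such steps gives $\sup_{B(p,3r)}u\ge-C$ for every $p\in E$. A last application of Step 1, at $p$, finishes the proof.
\end{proof}

We now iterate the lemma, using each of the scales $-\log d(x,Z_k)$ in turn.

\begin{lemma}\label{harnack}
For each $A$ there is $C$ with the following property. Let $x\notin X_{lc}$, and let $v\in\PSH(X,A\omega)$ satisfy $v(x)\ge0$ and $v\le1+(\Psi(x)-\Psi)_+$. Then there are a chart, a vector $\tau$ and a point $p$ with
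$$|z_i(p)|\le e^{-4\tau_i}\ \text{ for all }i,\qquad v(p)\ge-C,\qquad|\tau|\tau^b\ge e^{\Psi(x)-C}.$$
\end{lemma}

\begin{proof}
Put $\ell_j=-\log d(x,Z_j)$, so that $\ell_1\ge\ell_2\ge\dots$. By the \L ojasiewicz inequality there is $N'\ge1$ such that for all $j$, all strata $S$ (and $S=Y$) and all $p\in S$ with $d(\pi(p),Z_j)$ small,
$$d\big(p,S\cap\pi^{-1}(Z_j)\big)\le C\,d(\pi(p),Z_j)^{1/N'}.$$
Put $\e_j=(2N')^{-j}$, $\lambda_j=\e_j\ell_j$ and $r_j=e^{-\lambda_j}$. Start with $Y_0=Y$, $u_0=v\circ\pi$, $p_0\in\pi^{-1}(x)$ and $r_0=0$. As long as $j\le m$ and $\lambda_j$ exceeds a suitable constant, we construct a stratum $Y_j\subset Y_{j-1}$ with $w(Y_j)\ge j$, a point $p_j\in Y_j$ and $u_j\in\PSH(Y_j,C\omega_{\lambda_j})$ such that
\begin{equation}\label{ind}
u_j(p_j)\ge-C,\qquad d(\pi(p_j),x)\le Cr_j,\qquad u_j\le\sup_{B(\cdot,r_j)\cap Y_{j-1}}u_{j-1}.
\end{equation}
Iterating the last inequality gives, for $p\in Y_j$,
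\begin{equation}\label{ind2}
u_j(p)\le\sup\{v(p'):d(p',p)\le mr_j,\ d(p',Y_i)\le mr_i\text{ for }1\le i\le j\}.
\end{equation}

Suppose step $j-1$ is done. Then $d(\pi(p_{j-1}),Z_j)\le Ce^{-\e_{j-1}\ell_j}$. So there is $q\in Y_{j-1}\cap\pi^{-1}(Z_j)$ with $d(q,p_{j-1})<r_j$. Let $E$ be the connected component through $q$ of the fiber of $\pi|_{Y_{j-1}}$. Lemma \ref{link} gives $Y_j$ and a point $p_j\in E\cap Y_j$, and $d(\pi(p_j),x)\le Cr_j$.

Let $p\in Y_{j-1}$ be within $\sqrt{r_j}$ of $E$, and let $p'$ be a point occurring in \eqref{ind2} for $u_{j-1}(p)$. For $i<j$ we have $d(\pi(p'),Z_i)\le Cr_i$, since $\pi(Y_i)\subset Z_i$. For $i\ge j$,
$$d(\pi(p'),Z_i)\le C\sqrt{r_j}+e^{-\ell_i}\le Ce^{-\e_j\ell_i/2}.$$
Thus $\Psi(\pi(p'))\ge\Psi(x)-C$, so $v(p')\le C$. Hence $u_{j-1}\le C$ on the $\sqrt{r_j}$-neighborhood of $E$. Apply Lemma \ref{izumi} to $u_{j-1}$ on $Y_{j-1}$ with $\lambda=\lambda_j$, at the point $p_j$, and restrict the resulting function to $Y_j$. This gives $u_j$.

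Let $j\ge0$ be the last index reached, so that $\ell_k\le C$ for $k>j$. By \eqref{ind} and \eqref{ind2}, there is $p\in Y$ with $v(p)\ge-C$ and $d(p,Y_k)\le mr_k$ for $1\le k\le j$. Choose a chart in which $|z_i(p)|<e^{-5}$ for all $i$ and $|z_1(p)|\le\dots\le|z_\nu(p)|$. For $i\le\nu$ put
$$\tau_i=\min\big(-\tfrac14\log|z_i(p)|,\ 1+\ell_1\big).$$
For $1\le k\le j$, the stratum $Y_k$ has the form $\{z_l=0,\ l\in I\}$ in this chart. With $i=\max I$ we have $S_i\subset Y_k$, so $w(S_i)\ge k$. Hence $\tau_{i(k)}\ge\tau_i\ge c\ell_k$. The conclusion follows from \eqref{tau}.
\end{proof}

\subsection{Upper bound}

\begin{theorem}\label{upper}
Let $\psi\in\PSH(X,A\omega)$ be smooth on $X^\circ$, with $(A\omega+\ddc\psi)^n\ge e^\psi\mu$ there. Then $\psi\le-\Psi+C$.
\end{theorem}

\begin{proof}
Fix $L>0$, and choose $x\in X^\circ$ at which $\psi+\min(\Psi,L)$ is within $1$ of its supremum. It suffices to prove $\psi(x)\le-\Psi(x)+C$ with $C$ independent of $L$. The function $v=\psi-\psi(x)$ satisfies the hypotheses of Lemma \ref{harnack}. Take the chart, $\tau$ and $p$ given there.

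By \eqref{tau} there are numbers $\Lambda_k\ge c$, $1\le k\le m$, with $y_k\ge2\Lambda_k$ on $P_\tau$ and $\prod\Lambda_k\ge e^{\Psi(x)-C}$. The function
$$\rho=\max(-1,-y_1/\Lambda_1,\dots,-y_m/\Lambda_m)$$
is continuous and $C\omega$-psh, and it equals $-1$ near $P_\tau$. On $\{\rho\le-\frac12\}$ we have $\Psi\ge\Psi(x)-C$, and hence $v\le C_1$.

Consider the tori $|z_i|=\rho_i$ with $e^{-2\tau_i}\le\rho_i\le e^{-\tau_i}$ for all $i\le n$. Their Poisson kernels at $p$ are bounded below. Since $v(p)\ge-C$ and $v\le C_1$ on $P_\tau$, the average of $|v|$ on each of them is at most $C$. On their union $\mu\asymp\prod|z_i|^{-2}dV$. So there is a compact set $K\subset P_\tau\cap X^\circ$ with
$$\mu(K)\ge c|\tau|,\qquad v>-C_2\ \text{ on }K.$$

Fix $M>\max(C_1,C_2)$. Define $\tilde v=\max(v,M(4\rho+3))$ on $\{\rho<-\frac12\}$, and $\tilde v=M(4\rho+3)$ elsewhere. Then $\tilde v$ is $C\omega$-psh on $X$, $|\tilde v|\le3M$, and $\tilde v=v$ near $K$. By Lemma \ref{cap},
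$$c\,e^{\psi(x)}|\tau|\le\int_Ke^\psi d\mu\le\int_K(C\omega+\ddc\tilde v)^n\le C\Capa(P_\tau)\le C\tau^{-b}.$$
Thus $\psi(x)\le-\log(|\tau|\tau^b)+C\le-\Psi(x)+C$.
\end{proof}

\section{Proof of Theorem \ref{main1}}

In this section $\chi$ may be any smooth form with local potentials, not necessarily related to $\mu$. On a compact interval where $[\theta_t]$ is \ka, there are smooth functions $h_t$ on $X$, affine in $t$, with $\theta_t+\ddc h_t\ge c\,\omega$. Hence, for small $c_0>0$,
\begin{equation}\label{kod}
\theta_t+\ddc(h_t+c_0\xi)\ge c\,\omega_Y .
\end{equation}

\subsection{Uniqueness and maximality}

A \emph{subsolution} is a smooth function $u$ of $x\in X^\circ$ and $t$ with $\theta_t+\ddc u>0$ and $(\theta_t+\ddc u)^n\ge e^{\dot u}\mu$. Convex combinations of subsolutions are subsolutions, by the concavity of $\log\det$.

\begin{lemma}\label{comp}
Suppose $[\theta_t]$ is \ka\ on $[t_0,t_1]$. Let $\vp$ solve \eqref{ma} on $X^\circ\times[t_0,t_1]$, with $\vp\ge\e\xi-C_\e$ for all $\e>0$. Let $u$ be a subsolution on $(t_0,t_1]$ which is bounded above. If $\limsup_{t\to t_0}\sup_K(u_t-\vp_{t_0})\le0$ for all compact $K\subset X^\circ$, then $u\le\vp$.
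\end{lemma}

\begin{proof}
For small $\gamma>0$ put
$$\beta=h_t+c_0\xi+\gamma\sum_i|s_i|^{2\gamma}+\gamma(t-t_0)\sum_i\log|s_i|^2-Mt.$$
By \eqref{kod}, $\theta_t+\ddc\beta$ dominates a conical metric with volume form $\asymp\prod|s_i|^{2\gamma-2}dV$. Since $d_i\le1$, $\beta$ is a subsolution when $M$ is large.

The function $(1-\e)u+\e\beta-\vp-\e(t-t_0)$ tends to $-\infty$ at $X\setminus X^\circ$, uniformly in $t$. It cannot have a maximum with $t>t_0$, since there the equation would make its time derivative at most $-\e$. So it is bounded by $\e\sup(\beta-\vp)\le C\e$. Let $\e\to0$.
\end{proof}

The following argument adapts the uniqueness proof of Di Nezza-Lu \cite{DL}.

\begin{theorem}\label{unique}
Let $\vp$ be a tame solution and $u$ any solution starting from $\vp_0$. Then $u\le\vp$. In particular there is at most one tame solution.
\end{theorem}

\begin{proof}
Fix $\kappa\in(0,1)$, $T<T_0$ and a small $t_0>0$. The function
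$$(1-\kappa)\vp_{t_0}+\kappa\vp_{t_0+s/\kappa}+ns\log\kappa$$
is a subsolution in the time variable $t=t_0+s$. Apply Lemma \ref{comp} up to $s=\kappa T$ and let $t_0\to0$. We obtain, on $X^\circ$,
$$(1-\kappa)\vp_0+\kappa\vp_T+n\kappa T\log\kappa\le\vp_{\kappa T}.$$
Next, $(1-\kappa)u_s+\kappa\vp_{T+s}+n\kappa T\log\kappa$ is a subsolution in the time variable $t=\kappa T+s$. By the last inequality and Hartogs' lemma, it satisfies the initial condition of Lemma \ref{comp}. So it is at most $\vp_{\kappa T+s}$ for $s<T_0-T$. Let $\kappa\to0$, and then $T\to0$.
\end{proof}

\subsection{An approximate equation}

Since $\vp_0$ has zero Lelong numbers, \cite{De1} gives $\e_j\searrow0$ and smooth functions $\vp_0^j\searrow\vp_0$ on $Y$ with $\theta_0+\e_j\omega_Y+\ddc\vp^j_0>0$. Write
$$\mu_j=\prod(|s_i|^2+\e_j)^{-d_i}dV=e^{\psi^+-\psi^-}dV\le C\mu_+,$$
where $\psi^+$ collects the terms with $d_i<0$ and $\psi^-$ those with $d_i>0$. Then $\ddc\psi^\pm\ge-C\omega_Y$ and $C\xi\le\psi^\pm\le C$. The equation
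$$\omega_j^n=e^{\dot\vp^j}\mu_j,\qquad\omega_j=\theta_t+\e_j\omega_Y+\ddc\vp^j_t,$$
has a smooth solution on $Y\times[0,T_0)$ starting from $\vp^j_0$ \cite{TZ,BoG}. In this subsection $\Box=\partial_t-\tr_{\omega_j}\ddc$, and all constants are independent of $j$.

We have $\Box\ddot\vp^j=-|\dot\omega_j|^2\le-(\ddot\vp^j)^2/n$, so $\ddot\vp^j\le n/t$. Thus
\begin{equation}\label{concave}
t\mapsto\vp^j_t-nt\log t\ \text{ is concave},\qquad\omega_j^n\le e^{n+(\vp^j_t-\vp_0)/t}\mu_j .
\end{equation}
The second statement follows from the first, since $\vp_0^j\ge\vp_0$. By Jensen's inequality, $\int\dot\vp^jdV\le C$. So for $t\le T<T_0$,
\begin{equation}\label{mean}
\int_Y\vp^j_t\,dV\le\int_Y\vp_0^j\,dV+Ct,\qquad\vp_t^j\le C.
\end{equation}

\begin{lemma}\label{low}
Locally uniformly in $t\in(0,T_0)$, we have $\vp_t^j\ge-\e y_1-C_\e$ for every $\e>0$. If $\vp_0+a\Psi$ is bounded below near $X_{lc}$, then $\vp_t^j\ge-(a+t)\Psi-C$.
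\end{lemma}

\begin{proof}
By concavity it suffices to consider a fixed $t$. Suppose $u$ is $\theta_t$-psh, locally bounded outside $X_{lc}$, and satisfies there
\begin{equation}\label{sub}
(\theta_t+\ddc u)^n\ge e^{n+(u-\vp_0)/t}\mu_j .
\end{equation}
Apply the comparison principle to $\vp^j_t$ and $\max(u,\vp_t^j)$. By \eqref{concave}, the set $\{u>\vp_t^j\}$ has measure zero. So $u\le\vp^j_t$.

Choose $\delta$ with $\theta_t+\ddc h_t\ge3\delta\omega$, and $\e$ so small that $-\e y_1$ is $\delta\omega$-psh. By Skoda's theorem, $e^{-\vp_0}\in L^q(dV)$ for all $q<\infty$. Also $e^{-y_1}\le C\prod_{d_i=1}|s_i|^2$. So the density of $e^{-(\e y_1+\vp_0)/t}\mu_+$ is in $L^p$ for some $p>1$, and there is a bounded $\omega$-psh function $\rho_0$ with
$$(\omega+\ddc\rho_0)^n=c\,e^{-(\e y_1+\vp_0)/t}\mu_+ .$$
For large $M$, the function $u=h_t+\delta\rho_0-\e y_1-M$ satisfies \eqref{sub}. This proves the first bound.

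For the second, let $\rho_j$ be the bounded solution of $(t^{-1}\delta\omega+\ddc\rho_j)^n=e^{\rho_j}\mu_j$. The total mass of $e^{\rho_j}\mu_j$ is fixed, so $\rho_j\le C$ by compactness of normalized quasi-psh functions. By Theorem \ref{lower}, $\rho_j\ge-\Psi-C$. We may assume that $-a\Psi$ is $\delta\omega$-psh. Put
$$u=h_t-a\Psi+t\rho_j+\delta\rho_0-M.$$
Then $(\theta_t+\ddc u)^n$ dominates both $t^ne^{\rho_j}\mu_j$ and $\delta^n(\omega+\ddc\rho_0)^n$. For large $M$, the first bound gives \eqref{sub} near $X_{lc}$, and the second gives it away from $X_{lc}$.
\end{proof}

By \eqref{concave}, \eqref{mean} and Lemma \ref{low}, on compact subintervals of $(0,T_0)$,
\begin{equation}\label{C0}
|\vp^j|+|\dot\vp^j|\le-\e\xi+C_\e\quad\text{for all }\e>0.
\end{equation}

\begin{lemma}\label{C2}
On compact subintervals of $(0,T_0)$, we have $e^{C\xi}\omega_Y\le\omega_j\le e^{-C\xi}\omega_Y$.
\end{lemma}

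\begin{proof}
We follow \cite{Pa,BoG}. Put $\mathsf T=\tr_{\omega_Y}\omega_j$ and $\mathsf S=\tr_{\omega_j}\omega_Y$. The Aubin-Yau inequality gives
$$\Box\log\mathsf T\le\frac{C+\tr_{\omega_Y}\ddc\psi^-}{\mathsf T}+C\mathsf S\le\tr_{\omega_j}\ddc\psi^-+C\mathsf S,$$
where we used $\ddc\psi^\pm\ge-C\omega_Y$. The equation gives
$$\log\mathsf T+\psi^-\le(n-1)\log\mathsf S+\dot\vp^j+C.$$
On $X^\circ\times[t_0,t_1]$ consider
$$Q=(t-t_0)(\log\mathsf T+\psi^-)-A(\vp^j-h_t-c_0\xi).$$
By \eqref{kod}, for large $A$ we have $\Box Q\le-\mathsf S+C(1+|\dot\vp^j|)$. The function $Q$ tends to $-\infty$ at $X\setminus X^\circ$. At a maximum with $t>t_0$ we get $\mathsf S\le C(1+|\dot\vp^j|)$. So at any maximum,
$$Q\le C(1+|\vp^j|+|\dot\vp^j|)+Ac_0\xi\le C$$
by \eqref{C0}. Hence $(t-t_0)\log\mathsf T\le-C\xi$. This is the upper bound, as $t_0>0$ is arbitrary. The lower bound follows from $\omega_j^n\ge e^{C\xi}\omega_Y^n$.
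\end{proof}

\subsection{Existence and weak continuity at $t=0$}

By Lemma \ref{C2} and the parabolic Evans-Krylov and Schauder estimates (see \cite{BoG}), a subsequence of $\vp^j$ converges smoothly on compact subsets of $X^\circ\times(0,T_0)$, and in $L^1(Y)$ for each $t$. The limit $\vp_t$ is $\theta_t$-psh on $Y$, so it descends to the normal variety $X$. It solves \eqref{ma} and inherits the estimates above. In particular it satisfies the tameness bound and is locally bounded outside $X_{lc}$.

For $0<t<T<T_0$, \eqref{concave} and \eqref{mean} give
$$\vp_t\ge\Big(1-\frac tT\Big)\vp_0+\frac tT\vp_T+nt\log\frac tT,\qquad\int\vp_t\,dV\le\int\vp_0\,dV+Ct.$$
So $\vp_t\to\vp_0$ in $L^1$. With Theorem \ref{unique}, this proves (1). Lemma \ref{low} gives the lower bound in (2).

\subsection{Completion of the proof}

We first construct self-similar solutions.

\begin{theorem}\label{ell}
For every \ka\ form $\eta$ on $X$ there is an $\eta$-psh function $\psi$, smooth on $X^\circ$, with $(\eta+\ddc\psi)^n=e^\psi\mu$ and $\psi=-\Psi+O(1)$.
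\end{theorem}

\begin{proof}
Let $\vp$ be the tame solution for $\theta_t=t\eta$ and $\vp_0=0$. For $R>0$, the function $R^{-1}\vp_{Rt}-nt\log R$ is another one. By uniqueness, $\vp_t=t\vp_1+nt\log t$. So $\psi=\vp_1+n$ solves the equation. Lemma \ref{low} gives $\psi\ge-\Psi-C$, and Theorem \ref{upper} gives $\psi\le-\Psi+C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Suppose $\vp_0+a\Psi$ is bounded above near $X_{lc}$, hence on $X$. Take $\eta,\psi$ as in Theorem \ref{ell}, and assume $\ddc\Psi\le\eta/2$. Given $T<T_0$, choose $B\ge1$ with $\theta_t\le(t+B/2)\eta$ on $[0,T]$. Then $\vp_t-B\Psi$ is a subsolution for the background forms $(t+a+B)\eta$. For these forms,
$$(t+a+B)\psi+n\int_0^t\log(s+a+B)\,ds+C$$
is a solution. For large $C$ it dominates $\vp_0-B\Psi$ at $t=0$. Hartogs' lemma and Lemma \ref{comp} now apply. Since $\psi+\Psi$ is bounded, we obtain on $(0,T]$
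\begin{equation}\label{up}
\vp_t\le(t+a)\psi+n\int_0^t\log(s+a+B)\,ds+C.
\end{equation}
This proves (2), and with it the first statement in (3).

Finally, in the situation of (3), the function $\vp_t+(a+t)\Psi-nt\log t$ is concave in $t$, and it is bounded on $X^\circ\times I$ for every compact interval $I\subset(0,T_0)$. So its time derivative is bounded on such sets. That is,
\begin{equation}\label{dot}
\dot\vp_t=-\Psi+O(1).
\end{equation}
By \eqref{ma}, this is the volume estimate.
\end{proof}

\section{The flow on semi-log canonical models (proof of Theorem \ref{main2})}

Apply Theorem \ref{ell} with $\eta=\chi$. The solution satisfies $\psi\ge\e\xi-C_\e$ for all $\e>0$, so it has full \MA\ mass \cite[Theorem 1.16]{BEGZ}. By the comparison principle there is only one solution of full mass. So $\psi$ is the potential of \cite{BG}, which proves the first statement.

Here $T_0=\infty$, and the constants $B,C$ in \eqref{up} do not depend on $T$. On the other hand,
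$$\vp_1+(t-1)\psi+n\int_1^t\log(s-1)\,ds$$
is a subsolution for $t>1$. By Lemma \ref{comp} it lies below $\vp_t$. In the situation of Theorem \ref{main1} (3) we have $\vp_1=(a+1)\psi+O(1)$. The integral terms in both bounds equal $n(t\log t-t)+O(\log t)$ for $t\ge2$. This proves the second statement.\qed

\begin{remark}
For arbitrary $\vp_0$ with zero Lelong numbers, the same two inequalities, with $a=0$ in \eqref{up}, show that $t^{-1}\vp_t-n\log t+n\to\psi$ locally uniformly on $X\setminus X_{lc}$. So the normalized flow converges to the \ka-Einstein current from any such initial current.
\end{remark}

\section{Geometry near the log canonical locus (proof of Theorem \ref{main3})}

Now $\Delta=0$, $X^\circ=X_{reg}$, and $\omega(t)$ solves \eqref{krf}. Fix $[t_0,t_1]\subset(0,T_0)$ and put $y=y_{X_{sing}}$. Traces and norms are taken with respect to $\omega(t)$, and $\Box=\partial_t-\tr\ddc$. Lemma \ref{C2} and the interior gradient estimate for the Laplacian of $\omega_Y$ give
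\begin{equation}\label{growth}
\log\tr\omega+\log(1+|\nabla\vp|^2)\le Cy .
\end{equation}

\subsection{A maximum principle}

We show that logarithmic growth at $X_{sing}$ is harmless. This is in the spirit of the argument of \cite{CCH} for klt \ka-Einstein metrics.

\begin{lemma}\label{mp}
Let $F$ be smooth on $X^\circ\times[t_0,t_1]$, with $\Box F\le C$, $F\le Cy$, and $F\le C$ at $t=t_0$. Then $F\le C(1+t_1)$.
\end{lemma}

\begin{proof}
Put $\mathcal T=\omega(t)^{n-1}$. Take a resolution, isomorphic over $X^\circ$, on which the ideal of $X_{sing}$ defines a divisor $E$. There $\ddc y$ extends to a smooth form $\gamma$, the curvature of a metric on $\mathcal O(E)$.

For any \ka\ form $\omega'$ on this resolution, $\int_{X^\circ}\omega'\wedge\mathcal T=\int\omega'\wedge\theta_t^{n-1}$. Indeed $h_t+\e\xi-C_\e\le\vp_t\le h_t+C$, non-pluripolar masses are monotone \cite[Theorem 1.16]{BEGZ}, and $\theta_t+\ddc(h_t+\e\xi)\ge(1-C\e)(\theta_t+\ddc h_t)$. Write $\gamma$ as a difference of \ka\ forms. We see that $\ddc y\wedge\mathcal T$ has total variation at most $C$ on $X^\circ$, and that
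$$\int_{X^\circ}\ddc y\wedge\mathcal T=2\pi\int_E\theta_t^{n-1}=0,$$
because $\dim X_{sing}\le n-2$.

Let $f$ be smooth and nonincreasing, equal to $1$ near $0$ and to $0$ near $\infty$, with $f'<0$ on $[1,2]$. By Stokes' theorem, as $L\to\infty$,
$$-\frac1L\int f'(y/L)\,dy\wedge d^cy\wedge\mathcal T=\int f(y/L)\,\ddc y\wedge\mathcal T\longrightarrow0.$$
Let $\eta\ge0$ be a cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put $\eta_L=\eta(y/L)$. It follows that
$$I_L(t):=L\int_{X^\circ}|\ddc\eta_L\wedge\mathcal T|$$
is uniformly bounded and tends to $0$ for each $t$.

The function $\tilde F=(F-C-Ct)_+$ is a weak subsolution of the heat equation and vanishes at $t_0$. Also $\partial_t\omega(t)^n=\ddot\vp\,\omega(t)^n\le\frac nt\omega(t)^n$. Since $\tilde F\le2CL$ on the support of $\eta_L$,
$$\frac d{dt}\Big(t^{-n}\int\eta_L\tilde F\,\omega(t)^n\Big)\le C'I_L(t).$$
Integrate in $t$ and let $L\to\infty$ to get $\tilde F=0$.
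\end{proof}

\subsection{Lower bound for the metric}

Let $\iota:X^\circ\to\PP^N$ be the inclusion. The parabolic Schwarz lemma reads
\begin{equation}\label{schwarz}
\Box\tr\omega\le-|\nabla d\iota|^2+C(\tr\omega)^2,\qquad\Box\log\tr\omega\le C\tr\omega.
\end{equation}
By Theorem \ref{main1} (3) and \eqref{dot}, the function
$$b=\vp+(t_1-t)\dot\vp+(a+t_1)\Psi-h_{t_1}$$
is bounded. Normalizing $\Psi$ as in \S2.2, we have
$$\Box b=\tr\big(\theta_{t_1}+\ddc h_{t_1}-(a+t_1)\ddc\Psi\big)-n\ge c\tr\omega-n.$$
So for large $A$, the function $(t-t_0)\log\tr\omega-Ab$ satisfies the hypotheses of Lemma \ref{mp}, by \eqref{growth} and \eqref{schwarz}. As the interval is arbitrary, $\tr\omega\le C$ on compact subintervals of $(0,T_0)$.

\subsection{The gradient estimate}

Put $\phi=\vp/(a+t)=-\Psi+O(1)$ and $u=(a+t)\dot\vp-\vp$. Then $u$ is bounded, and so are $|\ddc\phi|$ and
$$\Box u=n-\tr(\theta_0-a\chi),\qquad\Box\phi=\frac u{(a+t)^2}+\frac{\tr\theta_t-n}{a+t}.$$
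Since $\theta_t$ is the restriction of a smooth form on $\PP^N$,
$$|\partial\Box\phi|\le C(1+|\partial u|+|\nabla d\iota|).$$
By \eqref{schwarz}, the bounded function $J=u^2+\tr\omega$ therefore satisfies $t_1|\partial\Box\phi|+\Box J\le C$.

Put $\mathcal G=|\partial\phi|^2$ and $p=|\nabla^{1,0}\nabla^{1,0}\phi|$. Along \eqref{krf}, the Bochner formula gives $\Box\mathcal G\le-p^2+2\sqrt{\mathcal G}\,|\partial\Box\phi|$. Also $|\partial\mathcal G|\le\sqrt{\mathcal G}(p+C)$. Hence
$$\Box\log(1+\mathcal G)\le\frac{-p^2+2C\mathcal Gp+C^2\mathcal G}{(1+\mathcal G)^2}+|\partial\Box\phi|\le C^2+|\partial\Box\phi|.$$

Fix $x\in X^\circ$. Put $s=\phi+\Psi(x)$, $f=\sqrt{1+s^2}$, $A=t_1+1$ and
$$Q=(t-t_0)\log(1+\mathcal G)+J+(A-t)f-As-2A\sum_k\frac{y_k}{y_k(x)}.$$
We have $\Box(-y_k)\le C\tr\omega\le C$ and $\Box((A-t)f)\le C-f-f^{-3}\mathcal G$. Thus, with constants independent of $x$,
$$\Box Q\le C+\log(1+\mathcal G)-f^{-3}\mathcal G-f\le C+3\log f-f\le C.$$
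Moreover $f-s\le1+2\max(-s,0)$, and
$$\max(-s,0)\le C+(\Psi-\Psi(x))_+\le C+\sum_ky_k/y_k(x).$$
So $Q\le C$ at $t=t_0$, and $Q\le Cy$ by \eqref{growth}. Lemma \ref{mp} gives $Q\le C$. At the point $x$ the function $s$ is bounded, so $(t-t_0)\log(1+\mathcal G(x))\le C$. This is the gradient estimate. Integrating it along paths and using $\phi=-\Psi+O(1)$ gives the distance estimate. This completes the proof of Theorem \ref{main3}.\qed

\section{Further Discussions}

We mention three questions which are not settled here.

First, we have assumed that $X$ is projective, although the classes $[\theta_t]$ may be transcendental. Projectivity is used for Koll\'ar's results, the finite projections and the Izumi inequality. These steps are local over $X$, so we expect Theorem \ref{main1} to hold for compact \ka\ pairs.

Second, Theorem \ref{main3} is proved only for $\Delta=0$. Lemma \ref{mp} does not extend to conical divisors, and the case of pairs would require a better bound than \eqref{growth} along $\Delta$.

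Third, it would be interesting to identify the bounded term in Theorem \ref{main2}. The weight $w(W)=2n-\dim W-\dim\operatorname{Src}(W)$ suggests that it is governed by the Calabi-Yau geometry of the sources and by the dual complex.

\end{document}
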